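\documentclass[a4paper,UKenglish]{lipics-v2018}
\nolinenumbers
\hideLIPIcs

\newcommand{\calP}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Time}{\mathit{Time}}
\newcommand{\dur}{\mathit{dur}}
\newcommand{\some}{\mathsf{some}}
\newcommand{\Empty}{\mathsf{Empty}}

\title{Tight State Complexity of Fast Stable Majority for Nonuniform Population Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Population protocols model large collections of anonymous finite-state agents that meet in random pairs. A protocol decides majority stably if it almost surely reaches a configuration where all agents report the more frequent of two inputs and no schedule can change their answer. The best known protocols that do so in polylogarithmic parallel time use $\Theta(\log n)$ states for $n$ agents. This is optimal under two structural assumptions, and it has been open whether it is optimal without them.

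We show that it is not. If the protocol may depend on $n$, then $O(\sqrt{\log n/\log\log n})$ states suffice for every $n$, and this many are necessary for almost every $n$. With randomized transitions the corresponding bound is $\Theta((\log n)^{1/4})$. When $n$ is a power of two, it is $\Theta(\log\log n)$. The lower bounds need no structural assumption.
\end{abstract}

\section{Introduction}

In a population protocol~\cite{AADFP06}, $n$ anonymous agents meet in uniformly random pairs and update their states according to a common table. The two main resources are the number of states and the \emph{parallel time}, which is the number of interactions divided by $n$.

The central benchmark of the model is \emph{majority}: every agent starts with input $A$ or $B$, and the population must find out which input is more frequent, however small the margin. The protocol has \emph{stabilized} once all agents give the right answer and no sequence of further interactions can change this. We call a protocol \emph{fast} if it stabilizes in polylogarithmic expected parallel time. Fast protocols need a number of states that grows with $n$, and most known ones are \emph{nonuniform}: the table depends on $n$.

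The smallest known fast protocols have $\Theta(\log n)$ states~\cite{AAG18,DEGSSU21}. Alistarh, Aspnes and Gelashvili~\cite{AAG18} proved a matching lower bound under two assumptions. \emph{Monotonicity} says that the protocol used for $n$ agents also works, and is no slower, for fewer agents. \emph{Output dominance} says, roughly, that the answer of a stable configuration depends only on which states are populated. Without output dominance, the best published bound is $\Omega(\log\log n)$, again for a class of monotone protocols~\cite{AAEGR17}. These are still the bounds reported in the recent overview in~\cite{GGS26}. Doty, Eftekhari and Severson~\cite{DES20} posed the resulting problem: either prove that \emph{every} fast stable majority protocol has $\Omega(\log n)$ states, or give one with $o(\log n)$ states.

This paper solves the problem by giving such a protocol, and determines the least number of states up to a constant factor (Theorems~\ref{thm-upper}, \ref{thm-most} and~\ref{thm-all}):
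\begin{center}
\begin{tabular}{lll}
\hline
Transitions & Sizes & States of the smallest fast protocol\\
\hline
deterministic & almost all $n$ & $\Theta(\sqrt{\log n/\log\log n})$\\
randomized & almost all $n$ & $\Theta((\log n)^{1/4})$\\
either & powers of two & $\Theta(\log\log n)$\\
\hline
\end{tabular}
\end{center}
The upper bounds in the first two rows hold for every $n$. Our protocols depend on the exact value of $n$, and not only on an estimate of $\log n$. They are therefore not monotone, and we do not decide the conjecture of~\cite{AAG18} that monotone protocols need $\Omega(\log n)$ states even without output dominance.

Our time analysis resembles the \emph{stage graph} method of Blondin, Esparza and Ku\v{c}era~\cite{BEK18}. That method views a run as a passage through stages, each entered when some transitions become \emph{permanently} disabled, and bounds the time stage by stage. In~\cite{BEK18} this is used to analyze a given protocol, and permanent disabling is certified by propositional formulae about empty and non-empty states. In our protocol, a transition is permanently disabled for an arithmetic reason.

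The agents quickly guess the answer. One agent then audits the guess by counting the inputs one at a time, and raises an alarm if the guess is wrong. The audit is very slow, but it never miscounts. If the guess is right, the alarm is thus permanently disabled \emph{before the count starts}, and the population is already stable. The audit only has to know when to stop counting. For this it needs the $\log n$ bits of $n$, and a table over $K$ states can store about $K^2\log K$ bits. The lower bound shows that storing a constant fraction of these bits is unavoidable.

\subparagraph*{Related work.}
Combining a fast, fallible computation with a slow backup is a standard technique~\cite{AAE08,BEFKKR21,DEGSSU21}, recently developed into a general framework with polylogarithmically many states~\cite{GGS26}. Fewer than $\log n$ states were known to suffice for fast \emph{convergence}~\cite{BEFKKR21,KU18}, where the output stops changing although it could still be changed. Exact knowledge of $n$ is also used, and needed, for self-stabilizing majority~\cite{Kanaya25}.

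Our guess uses cancellation and doubling~\cite{AAE08,AAG18} and leader election by repeated coin tossing, as in~\cite{GS21}. Its timer is a variant of the level processes of~\cite{GS21,DEGSSU21}. The audit uses the timeouts of~\cite{AADFP06} and Lipton's doubly exponential counters~\cite{Lip76}, with zero tests that follow Czerner~\cite{Cze22}. Such counters give small protocols for thresholds~\cite{BEJ18,Cze22}, without any claim of speed. Packing an arbitrary integer into few rules was studied for reaction networks in~\cite{LDS23}.

The lower bound builds on bottleneck-free executions and the ordering of draining transitions from~\cite{CCDS17,DS18,AAG18}. It counts protocols as in~\cite{BEJ18}. Unlike the surgery of~\cite{AAG18}, ours moves an execution to a \emph{smaller} population.

\subparagraph*{Structure of the paper.}
Section~\ref{sec-prelim} fixes the model. Section~\ref{sec-stages} describes the stages of our protocol and derives the upper bounds from two lemmas, which are proved in Sections~\ref{sec-guess} and~\ref{sec-audit}. Section~\ref{sec-lower} proves the lower bounds, and Section~\ref{sec-conclusion} concludes.

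\section{Population protocols}
\label{sec-prelim}

Logarithms are binary, and $n$ is assumed to be sufficiently large throughout.

\begin{definition}
A \emph{protocol} is a tuple $\calP=(Q,\delta,A,B,O)$, where $Q$ is a finite set of states, $\delta\subseteq Q^2\times Q^2$ is a total relation, $A,B\in Q$ are distinct input states, and $O:Q\to\{0,1\}$ is the output function. It is \emph{deterministic} if $\delta$ is a function.
\end{definition}

\subsection{Executions and stabilization time}

A \emph{transition} $\alpha=(p,q)\mapsto(p',q')$ of $\delta$ has \emph{reactants} $p,q$ and \emph{products} $p',q'$. A \emph{configuration} $\C\in\Nset^Q$ gives the number of agents in each state. In a \emph{step}, an ordered pair of distinct agents, the initiator and the responder, is chosen uniformly at random. One of the transitions for their states is then chosen uniformly and fired. Firing $\alpha$ adds to $\C$ a vector $\Delta(\alpha)$ with entries between $-2$ and $2$.

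A configuration is \emph{initial} if it populates no state other than $A$ and $B$. Its \emph{correct answer} is $1$ if $\C(B)\ge\C(A)$, and $0$ otherwise. A configuration is \emph{$b$-stable} if all configurations reachable from it populate only states with output $b$. If $\C$ is $b$-stable and $\C'\le\C$, then $\C'$ is $b$-stable, because every sequence that can be fired from $\C'$ can be fired from $\C$.

For an initial configuration with correct answer $b$, consider the expected number of steps needed to reach a $b$-stable configuration, divided by the number of agents. We write $\Time(\calP,n)$ for the maximum of this quantity over the initial configurations with $n$ agents. We say that $\calP$ \emph{decides majority for size $n$} if $\Time(\calP,n)$ is finite.

\subsection{Standard estimates}

For the upper bounds we use continuous time, in which every ordered pair interacts at rate $1/(n-1)$. Steps then occur at rate $n$, so expected time equals expected parallel time. We fix $D=O(\log n)$ such that each of the following fails with probability at most $n^{-21}$, from any starting moment.
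\begin{description}
\item[(E1)] A piece of information that is passed on in every interaction reaches all agents within time $D$~\cite[Lemma~2]{AAE08}.
\item[(E2)] If a given agent has at least $n/16$ suitable partners throughout an interval of length $D$, then it meets one of them. (Such meetings have rate at least $1/8$.)
\end{description}
We also use Chernoff bounds for a Poisson variable $X$ with mean $\mu$. If $x\ge8\mu$, then $\Pr[X\ge x]\le(e\mu/x)^x\le2^{-x}$. If $\mu=4n$, then $\Pr[X\le n]\le e^{-n}$.

\subsection{A slow protocol}

\begin{example}
\label{exa-slow}
The following protocol is one of the running examples of~\cite{BEK18}. States $A,a$ have output $0$, and states $B,C,b$ have output $1$. The non-idle transitions, applicable in either order, are
\[
AB\mapsto bC,\quad AC\mapsto Aa,\quad BC\mapsto Bb,\quad Ba\mapsto Bb,\quad Ab\mapsto Aa,\quad Ca\mapsto Cb .
\]
From every reachable configuration it stabilizes correctly in expected time $O(n^2)$. Indeed, the first transition fires until $A$ or $B$ disappears, and the difference of their counts is invariant. If $A$ remains, it removes all $C$'s and then all $b$'s. Otherwise no $a$ is created any more, and the $a$'s are removed by a remaining $B$ or, after a tie, by the last $C$ that was created. This takes $O(n)$ firings, each with expected waiting time $O(n)$.
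\end{example}

\section{Stages of the protocol}
\label{sec-stages}

Fix $n$. Every agent remembers its input and has one of four roles: \emph{voter}, \emph{auditor}, \emph{clerk} or \emph{backup}. All agents start as voters. Auditors and clerks hold a bit, their \emph{opinion}, which is their output. Backup agents hold a state of Example~\ref{exa-slow}, initially their input, and give its output. The output of voters is irrelevant. The rules are as follows.
\begin{enumerate}
\item Two backup agents run Example~\ref{exa-slow}. Any other agent that meets a backup agent becomes a backup agent.
\item Two auditors that meet become backup agents.
\item A voter that meets an auditor or a clerk becomes a clerk with the same opinion.
\item Two voters apply the \emph{voting rules}, which may turn them into auditors or backup agents.
\item An auditor and a clerk apply the \emph{audit rules}. These change no opinion and no role, except that the auditor may \emph{raise the alarm}, i.e., become a backup agent.
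\item Two clerks do nothing.
\end{enumerate}

The next two lemmas state what we need from the voting and audit rules. Call a configuration \emph{settled} if it is reachable from an initial configuration of size $n$ and consists of one auditor and $n-1$ clerks. Only one auditor has ever existed on the way to a settled configuration, so all its agents have the same opinion.

\begin{lemma}
\label{lem-guess}
There are deterministic voting rules with $O(\log\log n)$ voter states such that the following holds, whatever the audit rules are, provided the alarm is never raised while voters remain.
\begin{enumerate}
\item[(a)] From every initial configuration, with probability at least $1-n^{-19}$, a settled configuration with the correct opinion is reached within time $O(\log^{13}n)$.
\item[(b)] From every reachable configuration consisting of voters, some agent changes its role within expected time $\log^{O(1)}n$.
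\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem-audit}
There are audit rules with the following properties. As long as only one auditor has existed, it raises the alarm only if no voters remain and its opinion is wrong. From a settled configuration with the wrong opinion, it does so within expected time $O(n^{12})$. The number of auditor and clerk states is
\begin{enumerate}
\item[(i)] $O(\sqrt{\log n/\log\log n})$ with deterministic rules;
\item[(ii)] $O((\log n)^{1/4})$ with randomized rules;
\item[(iii)] $O(\log\log n)$ with deterministic rules, if $n$ is a power of two.
\end{enumerate}
\end{lemma}

The proviso in Lemma~\ref{lem-guess} is only used while a single auditor has existed, so Lemma~\ref{lem-audit} supplies it.

\begin{theorem}
\label{thm-upper}
For every $n$ there is a deterministic protocol $\calP$ with $O(\sqrt{\log n/\log\log n})$ states and $\Time(\calP,n)=O(\log^{13}n)$. The number of states can be reduced to $O((\log n)^{1/4})$ with randomized transitions, and to $O(\log\log n)$ with deterministic transitions if $n$ is a power of two.
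\end{theorem}
\begin{proof}
The roles have disjoint state sets, so their sizes add up. The reachable configurations are partitioned into the following stages.
\begin{center}
\begin{tabular}{llll}
\hline
Stage & Configurations & Successors & Expected exit time\\
\hline
$S_0$ & only voters & $S_1,S_4,S_5$ & $\log^{O(1)}n$\\
$S_1$ & one auditor, some voter, no backup & $S_2,S_3,S_4,S_5$ & $O(\log n)$\\
$S_2$ & settled, correct opinion & terminal & \\
$S_3$ & settled, wrong opinion & $S_5$ & $O(n^{12})$\\
$S_4$ & several auditors, no backup & $S_5$ & $O(n)$\\
$S_5$ & some backup, not in $S_6$ & $S_6$ & $O(n^2)$\\
$S_6$ & only backups, stable and correct & terminal & \\
\hline
\end{tabular}
\end{center}
The exit times of $S_0$ and $S_3$ come from Lemmas~\ref{lem-guess}(b) and~\ref{lem-audit}. In $S_1$, Rule~3 spreads as in (E1). In $S_4$, two fixed auditors meet within expected time $O(n)$. In $S_5$, the backup role spreads as in (E1). The result is a reachable configuration of Example~\ref{exa-slow}, since an agent that joins late behaves like one that has not interacted yet.

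Both terminal stages are stable with the correct answer. For $S_2$ this is because the alarm is permanently disabled, by Lemma~\ref{lem-audit}. The stage graph is acyclic, so from \emph{every} reachable configuration a terminal stage is reached within expected time $O(n^{12})$. By Lemma~\ref{lem-guess}(a), the expected time from an initial configuration is at most $O(\log^{13}n)+n^{-19}\cdot O(n^{12})$.
\end{proof}

\section{Computing a guess}
\label{sec-guess}

In this section we prove Lemma~\ref{lem-guess}. The voters work in phases, which are measured by one timer. A second timer tells them when to stop.

\subsection{Timers}

A \emph{timer} is a family of tokens. Each agent holds at most one of them. A token has a level $j\ge0$ and weight $2^j$. At most $n$ tokens of level $0$ are ever created. A token of level $j+1$ arises only when two agents holding tokens of level $j$ meet and \emph{merge} them. Tokens may also be discarded. We put
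\[
h(t)=\lceil\log(16t)\rceil+\lceil\log\log n\rceil+7,\qquad \dur(h)=h^2\,2^{2h+5}.
\]
For $1\le t\le\log^{O(1)}n$ we have $h(t)=O(\log\log n)$ and $t\le\dur(h(t))=O((t\log n\log\log n)^2)$.

\begin{lemma}
\label{lem-timer}
Let $1\le t\le\log^{O(1)}n$ and $h=h(t)$.
\begin{enumerate}
\item[(a)] With probability at least $1-n^{-31}$, no token of level $h$ arises within time $t$ after the first token is created.
\item[(b)] Suppose that at some moment all levels are below $h$ and the total weight is at least $n/4$. Suppose also that from then on, until level $h$ is reached, no token is discarded and tokens of equal level merge whenever their holders meet. Then, with probability at least $1-e^{-n}$, level $h$ is reached within time $\dur(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $M_j$ count the tokens of level $j$ that arise in this period. Put $j_0=\lceil\log(16t)\rceil$ and
\[
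m_s=\max\Bigl\{\frac{n}{8t}\,2^{-2^s},\ \log^2n\Bigr\}.
\]
By weight, $M_{j_0}\le n/(16t)\le m_0$. While at most $m_s$ tokens of level $j_0+s$ have arisen, they merge at rate at most $m_s^2/n$. Since $t\,m_s^2/n\le m_{s+1}/8$, the Poisson bound gives
\[
\Pr[M_{j_0+s}\le m_s\text{ and }M_{j_0+s+1}>m_{s+1}]\le2^{-\log^2n}.
\]
For $s=\lceil\log\log n\rceil$ we have $m_s=\log^2n$. While at most this many tokens of level $j_0+s=h-7$ have arisen, their merges are dominated by a Poisson variable of mean $t\log^4n/n\le n^{-1/2}$. This variable is at least $64$ with probability at most $n^{-32}$. A token of level $h$ is made of $64$ tokens of level $h-6$, and (a) follows.

(b) Until level $h$ is reached, there are at least $n/2^{h+1}$ tokens. So some level has at least $x=n/(h2^{h+1})$ of them, and merges occur at rate at least $x^2/(2n)=4n/\dur(h)$. There can be at most $n$ merges in total. The claim follows from the Poisson bound for mean $4n$.
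\end{proof}

\subsection{The voting rules}

We use the parameters
\begin{align*}
h_0&=h(3D), & \rho&=22\lceil\log n\rceil,\\
t_1&=(\rho+1)(D+\dur(h_0)), & h_1&=h(t_1),\\
t_2&=\dur(h_1)+2D, & h_2&=h(t_2).
\end{align*}
All three heights are $O(\log\log n)$, and $t_2=O(\log^{12}n\,(\log\log n)^6)$.

A voter holds an \emph{outer} token of level below $h_2$, an \emph{inner} token of level below $h_0$, or no token. Initially it holds an outer token of level $0$. Its other fields have constant size:
\begin{itemize}
\item a phase modulo $4$, initially $0$;
\item $\mathit{vote}\in\{A,B,\text{blank}\}$, initially its input, and a set $\mathit{seen}\subseteq\{A,B\}$, initially $\{\mathit{vote}\}$;
\item $\mathit{coin}\in\{?,0,1\}$, initially $?$;
\item a bit saying that it is a \emph{candidate}, initially set;
\item bits $\mathit{doubled}$, $\mathit{heads}$, $\mathit{guess}$ and $\mathit{late}$, initially $0$.
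\end{itemize}
When a voter \emph{advances}, it increments its phase. It sets $\mathit{guess}$ to $0$ if $\mathit{seen}=\{A\}$, and to $1$ otherwise. It then resets $\mathit{seen}$ to $\{\mathit{vote}\}\setminus\{\text{blank}\}$, resets $\mathit{coin}$ to $?$, and resets $\mathit{doubled}$ and $\mathit{heads}$ to $0$. Unless it holds an outer token, it discards any token it has and takes an inner token of level $0$.

Two voters that meet do the following, in this order.
\begin{description}
\item[(V1)] If one is one phase behind the other modulo $4$, it advances. If instead their phases are equal:
\begin{itemize}
\item In an even phase, opposite votes both become blank. In an odd phase, a non-blank vote with $\mathit{doubled}=0$ is copied to a blank partner, and then both agents set $\mathit{doubled}$.
\item Both agents replace $\mathit{seen}$ by the union of their two sets.
\item A candidate with coin $?$ \emph{tosses}: its coin becomes $1$ if it is the initiator, and $0$ otherwise. If either agent has coin $1$ or has $\mathit{heads}$ set, both set $\mathit{heads}$. A candidate with coin $0$ and $\mathit{heads}$ set stops being a candidate.
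\item Inner tokens of equal level merge, and the initiator keeps the result. If the result has level $h_0$, the initiator advances.
\end{itemize}
\item[(V2)] Outer tokens of equal level merge. The initiator keeps the result, and the responder takes an inner token of level $0$. If the result has level $h_1$, the initiator sets $\mathit{late}$. If it has level $h_2$, the initiator becomes a backup agent.
\item[(V3)] If either voter has $\mathit{late}$ set, both set it. A candidate with $\mathit{late}$ set becomes an auditor, with $\mathit{guess}$ as its opinion.
\end{description}

\subsection{Proof of Lemma~\ref{lem-guess}}

As long as all agents are voters, the outer tokens have total weight $n$. So part (b) follows by repeatedly applying Lemma~\ref{lem-timer}(b) with height $h_2$.

For part (a), we first study the process in which role changes are ignored. It agrees with the protocol up to the first role change. We use (E1), (E2) and Lemma~\ref{lem-timer} at most $n\log^{O(1)}n$ times, and assume that none of these applications fails.

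\subparagraph*{Phases.}
Number the phases of each agent $0,1,2,\dots$, and let $\tau_p$ be the first time at which some agent is in phase $p$. We claim that, for every $p$ with $\tau_p\le t_2$,
\[
\text{all agents are in phase $p$ during }[\tau_p+D,\tau_{p+1}),\qquad 3D<\tau_{p+1}-\tau_p\le D+\dur(h_0).
\]
First observe that at least $n/4$ agents have lost their outer token by time $D$. Indeed, by (E2) at most $n/16+1$ outer tokens of level $0$ survive that long.

We now argue by induction on $p$. Between $\tau_p$ and $\tau_{p+1}$ only phases $p-1$ and $p$ occur, so comparisons modulo $4$ are correct. Each agent takes at most one inner token of level $0$ in phase $p$. The inner tokens of phase $p$ therefore form a timer, and Lemma~\ref{lem-timer}(a) gives $\tau_{p+1}>\tau_p+3D$. By (E1), all agents are in phase $p$ at time $\tau_p+D$. The timer then has weight at least $n/4$, and Lemma~\ref{lem-timer}(b) completes the claim.

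\subparagraph*{Candidates.}
Some candidate always remains. If no $1$ has been tossed, nobody has withdrawn. Otherwise, consider the highest phase in which a $1$ has been tossed. An agent that tossed it cannot have withdrawn in that phase or in a later one.

In phase $p$, all candidates have tossed by time $\tau_p+2D$. If one of them tossed $1$, all agents know this by time $\tau_p+3D$. So two candidates both survive the phase only if they toss the same value.

Fix two agents. If they toss in the same interaction, their values differ. Otherwise the later toss is a fair coin given the past, because whether an agent tosses does not depend on the order of the interacting pair. Hence the probability that they toss equal values in each of the phases $0,\dots,\rho-1$ is at most $2^{-\rho}$. Except with probability $n^22^{-\rho}\le n^{-20}$, exactly one candidate enters phase $\rho$.

\subparagraph*{Votes.}
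Let $V_p$ be the multiset of non-blank votes with which the agents enter phase $p$. Let $d_p$ be the number of $A$'s minus the number of $B$'s in $V_p$. Votes change only between agents in the same phase, so $V_{p+1}$ arises from $V_p$ by the rule of phase $p$ alone. Let $p$ be even, so that $d_{p+1}=d_p$.
\begin{itemize}
\item If $|d_p|\ge n/8$, every minority vote always has $n/8$ opposite votes. By (E2) all minority votes disappear. All later $V_{p'}$ are non-empty and contain only majority votes.
\item If $|d_p|<n/8$, then by (E2) the count of the less frequent vote falls to at most $n/16$, so $|V_{p+1}|\le n/4$. In phase $p+1$ at least $n/2$ agents are blank throughout. By (E2) every vote is copied exactly once, and $d_{p+2}=2d_p$.
\end{itemize}
If $d_0\ne0$, the first case occurs for some even $p\le2\log n$. If $d_0=0$, then $d_p=0$ for all $p$. So for $p\ge2\log n+1$, the set of values occurring in $V_p$ is $\{A\}$ exactly when $d_0>0$. By (E1), every agent holds this set in $\mathit{seen}$ when it leaves phase $p$.

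Since $t_1\ge\tau_\rho+D$, we conclude that throughout $[t_1,t_2]$ there is exactly one candidate, and its guess is correct.

\subparagraph*{Stopping.}
By Lemma~\ref{lem-timer}, the first outer token of level $h_1$ arises between times $t_1$ and $\dur(h_1)$. Part (a) of that lemma allows tokens to be discarded, so it also applies to the actual protocol, and shows that level $h_2$ is not reached by time $t_2$. The first role change is thus that of the unique candidate, which becomes an auditor with the correct opinion by time $\dur(h_1)+D$. No second auditor can appear. By Rule~3 and (E1), all other agents are clerks by time $t_2$. The failure probabilities sum to less than $n^{-19}$. \qed

\section{Auditing the guess}
\label{sec-audit}

In this section we prove Lemma~\ref{lem-audit}. The auditor runs a program and uses the clerks as its memory.

\subsection{Programs}

Besides its input and opinion, a clerk stores a \emph{mark} bit and the name of a \emph{counter}. The value of a counter is the number of clerks in it. A new clerk is unmarked and belongs to the counter $\mathit{free}$. The auditor stores a \emph{line} of the program. There are two kinds of instruction.
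\begin{itemize}
\item A \emph{wait} instruction waits for a clerk whose state lies in a given set. It then changes the line, and the counter and mark of that clerk, as a function of the current line and the clerk's state. An example is ``move a clerk from $x$ to $y$''.
\item The test $\some(x)$ answers \emph{yes} when the auditor meets a clerk in counter $x$. It answers \emph{no} if the auditor first meets, seven times in a row, the single clerk in a special counter $\mathit{bell}$.
\end{itemize}
The number of states is linear in the number of lines plus the number of counters.

A \emph{cell} with $K$ values consists of $K$ counters that together contain one clerk. One wait instruction can write a cell, or jump to a line that depends arbitrarily on the current line and the value of the cell. Procedure calls are implemented by saving the calling line in a cell.

In an \emph{execution} of the program, there are $n-1$ clerks, and $\some(x)$ may answer \emph{no} at any time but answers \emph{yes} only if $x$ is non-empty. As long as only one auditor has existed, every run of the protocol induces an execution: we regard the remaining voters as new clerks that the auditor has not met yet. A part of an execution is \emph{truthful} if all answers of $\some$ in it are correct.

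\subsection{Exact zero tests}

Let $N_i=2^{2^i}$, and let $L$ be the largest index with $N_L\le\sqrt n$. Then $2^L\le\log n$ and $N_L^4>n$.

A \emph{digit} of level $i$ is a pair of counters $x,\bar x$ that together contain $N_i$ clerks. Its value is that of $x$. A \emph{register} of level $i$ consists of four such digits and holds a number below $N_i^4$ in base $N_i$. We use three registers on each level $0,\dots,L$, which takes $O(L)$ counters and $O(\sqrt n)$ clerks.

Suppose we have an exact test $\Empty_i$ for the counters of level $i$. It tells us whether a digit is $0$ and whether it is $N_i$. We can then test a register of level $i$ for zero, and increment or decrement it with the usual carries. Each such \emph{register operation} has $O(1)$ lines and executes $O(N_i)$ instructions and calls.

Let $x$ be either counter of a digit of level $i$, and let $\bar x$ be the other one. The procedure $\Empty_i(x)$ uses a register $c$ of level $i-1$. Since $c\le N_i=N_{i-1}^2$ throughout, the test $c<N_i$ amounts to testing its third digit for zero. For $i=0$, the value $c\le2$ is kept in the line.
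\begin{enumerate}
\item If $\some(x)$, return \emph{false}.
\item While $c<N_i$ and $\some(\bar x)$: move a clerk from $\bar x$ to $x$ and increment $c$.
\item Remember whether $c=N_i$. While $c>0$: move a clerk from $x$ to $\bar x$ and decrement $c$.
\item If $c$ had reached $N_i$, return \emph{true}. Otherwise go to~1.
\end{enumerate}
These procedures have $O(L)$ lines in total. As $\Empty_i$ only calls $\Empty_{i-1}$, one return cell per level suffices. Its number of values is the number of lines that call into that level.

\begin{lemma}
\label{lem-empty}
There is a constant $\gamma$ with the following property. Suppose that the digits of levels up to $i$ have been filled, and that the registers of levels below $i$ are zero. Then in every execution:
\begin{enumerate}
\item[(a)] A call of $\Empty_i(x)$ only waits for clerks that exist. If it returns, it reports correctly whether $x$ is empty, and all digits have their original values.
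\item[(b)] From any point of the call, a truthful continuation returns within $\gamma^{i+1}N_i^4$ instructions.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $i$, all operations on $c$ are exact. So $c$ equals the net number of clerks moved from $\bar x$ to $x$. Hence every move finds a clerk, and item~3 undoes item~2. The answer \emph{false} is given only after a clerk in $x$ has been met. The answer \emph{true} is given only if $\bar x$ contained $N_i$ clerks, in which case $x$ was empty. This proves (a).

A complete truthful pass through items 1--4 always returns. So a truthful continuation finishes the current pass and makes at most one more. For $i=0$ this takes $O(1)$ instructions. For $i>0$ it takes $O(N_i)$ register operations of level $i-1$, and so $O(N_iN_{i-1})$ instructions and calls. By induction, each call, including one in progress, takes at most $\gamma^iN_{i-1}^4=\gamma^iN_i^2$ instructions. This proves (b).
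\end{proof}

In particular, every register operation is exact, and a truthful continuation completes it within $O(\sqrt n\,\gamma^{L+1}n^2)\le n^3$ instructions.

\subsection{Loading the population size}

Let $z,z_A,z_B$ be the registers of level $L$, initially zero. We give three routines that set $z$ to $n$ and leave $z_A=z_B=0$. They correspond to the three cases of Lemma~\ref{lem-audit}. No value ever exceeds $n$, and each routine performs $n\log^{O(1)}n$ register operations and other instructions.

\subparagraph*{(i) A table of digits.}
Let $K$ be least with $K^{K^2}>n$, so that $K=O(\sqrt{\log n/\log\log n})$. Write $n$ in base $K$ with digits $e(i,j)$, where $0\le i,j<K$, most significant first in lexicographic order. Two cells run through the pairs $(i,j)$, and for each pair we set $z:=Kz+e(i,j)$.

To multiply, we count $z$ down while incrementing $z_A$ exactly $K$ times per unit, and then move $z_A$ back into $z$. To add, we read $i$ into the line and wait for the clerk holding $j$. That single interaction jumps into a chain of $K-1$ increments, at the point where $e(i,j)$ of them remain. The routine has $O(K)$ lines and counters.

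\subparagraph*{(ii) A table of bits.}
Let $K$ be least with $2^{K^4}>n$, and write $n$ in binary with bits $e(i,j,i',j')$. Four cells run through the indices, and for each index we set $z:=2z+e(i,j,i',j')$.

To look up the bit, we copy $j$ into a fifth cell, read $i$ into the line, and wait for the clerk of the fifth cell. This interaction has $K^2$ transitions, one for each pair $(r,s)$. The transition for $(r,s)$ writes $s$ into the fifth cell and takes the auditor to a line that records $r$ and $e(i,j,r,s)$. Keeping the bit in the line, we check that $r=i'$ and then that $s=j'$. If either check fails, we try again.

A trial takes $O(1)$ instructions and succeeds with probability $K^{-2}$. The routine has $O(K)$ lines and counters. For this routine, we add to the meaning of ``truthful'' that no lookup takes more than $n$ further trials.

\subparagraph*{(iii) Powers of two.}
Let $n=2^m$. A sequence of $O(\log m)$ doublings and increments puts $m$ into $z_B$. We set $z:=1$, and double $z$ while counting $z_B$ down. The routine has $O(\log\log n)$ lines.

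\subsection{Proof of Lemma~\ref{lem-audit}}

The auditor runs the following program.
\begin{enumerate}
\item Move one free clerk into $\mathit{bell}$, one into each cell, and two into each counter $\bar x$ of level $0$.
\item For $i=1,\dots,L$, count a register of level $i-1$ up to $N_i$ and back to $0$. At each increment, move one free clerk into each of the twelve counters $\bar x$ of level $i$.
\item Load $n$ into $z$.
\item Repeat $n-1$ times, using $z$ to count: wait for an unmarked clerk in any counter, mark it, and increment $z_A$ or $z_B$ according to its input. Then count the auditor's own input.
\item Compare $z_A$ and $z_B$ by counting both down. Raise the alarm if the result contradicts the opinion. Otherwise stop.
\end{enumerate}
The program has $O(L)$ lines and counters besides those due to the loading routine, which gives the three bounds on the number of states. It needs only $O(\sqrt n)$ free clerks. By Lemma~\ref{lem-empty}, every execution that reaches item~5 has marked all $n-1$ clerks and has counted the inputs exactly. So the alarm is raised only if no voters remain and the opinion is wrong.

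It remains to bound the time from a settled configuration. From any point, a truthful continuation ends within $n\log^{O(1)}n\cdot n^3\le n^5$ instructions. The auditor interacts at rate $2$, with independent uniformly chosen partners. A wait instruction therefore takes expected time $O(n)$, and a test takes expected time $O(n^7)$, whatever the past.

If $x$ is non-empty, a newly started test $\some(x)$ meets a clerk in $x$ after at most $n-1$ interactions in expectation. Any given interaction starts seven consecutive meetings with the bell with probability $(n-1)^{-7}$. So the answer is wrong with probability at most $(n-1)^{-6}$. In case (ii), the probability that some lookup needs more than $n$ trials is $o(1)$.

Hence, once the current instruction is finished, the program ends within the next $n^5$ instructions with probability at least $1/2$. This holds from every settled configuration. So the program ends after $O(n^5)$ instructions in expectation, and thus within expected time $O(n^{12})$. \qed

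\section{Lower bounds}
\label{sec-lower}

We now show that a small protocol that is fast for size $n$ is incorrect for most sizes between $n/2$ and $n$. The lower bound then follows because there are too few small protocols. In this section we count discrete steps, and protocols may be randomized.

\subsection{Shrinking a fast execution}

The idea is to cut a fast execution into stages, each ending when a new state becomes plentiful. We keep the few steps that involve states which are not yet plentiful. All other steps are scaled down and postponed. The resulting errors are repaired along an acyclic system of transformations, much like the transformation graphs of~\cite{BEK18}.

\begin{lemma}
\label{lem-shrink}
Let $\calP$ have $k$ states, and let $T\ge1$ be an integer with $\Time(\calP,n)\le T$. Put $G=2^{11}k^4T$, and assume that $G^{(2k+1)^2}\le n^{1/10}$. Then there is a $1$-stable configuration $Y$ with the following property. For every $m$ with $n/2\le m\le n$, the initial configuration $X'$ of size $m$ with $X'(A)=\lfloor m/2\rfloor+1$ can reach a configuration $Y'$ such that
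\begin{enumerate}
\item[(a)] $Y'(q)=Y(q)$ whenever $Y(q)<n^{1/8}$;
\item[(b)] $Y'\le Y$ if $m\le n-n^{7/8}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $k\ge2$ and that there are at most $k^4$ transitions. Let $X$ be the initial configuration of size $n$ with $X(B)=\lfloor n/2\rfloor+1$.

\subparagraph*{Step 1: choosing the execution.}
Call a step \emph{$\mu$-scarce} if the state of some reactant has count below $\mu$. Call it a \emph{bottleneck} if the states of both reactants have counts below $n^{1/4}$. Given the past, these events have probability at most $2k\mu/n$ and $2k^2n^{-3/2}$, respectively. Before a run from $X$ becomes $1$-stable, the expected numbers of such steps are thus at most $2k\mu T$ and $2k^2Tn^{-1/2}<1/4$.

Let $\mu_i=\lceil n^{1/8}\rceil G^i$ for $0\le i\le(2k+1)^2$. These are at most $7k^2$ numbers, all below $n^{1/4}-1$. Put $\kappa=32k^3T$. By Markov's inequality and a union bound, there is an execution from $X$ to a $1$-stable configuration $Y$ that has no bottleneck and, for every $i$, at most $\kappa\mu_i$ steps that are $\mu_i$-scarce. We fix this execution.

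Consider the final count and the maximal count of each state. These $2k$ numbers miss one of the $2k+1$ intervals $[\mu_{i(2k+1)},\mu_{(i+1)(2k+1)})$. Call this interval $[\lambda,\Lambda)$. Put
\[
H=\{q\mid Y(q)\ge\Lambda\},\qquad \theta_i=\lambda G^{k-i}\quad(0\le i\le k).
\]
Then $\Lambda=\theta_0G^{k+1}$, and $Y(q)<\lambda$ for $q\notin H$.

\subparagraph*{Step 2: stages.}
At the start, $A$ and $B$ are \emph{open}, all other states are \emph{closed}, and we are in stage $1$. Whenever a closed state has count at least $\theta_i$ in stage $i$, we open one such state, call it $q_i$, and pass to stage $i+1$. This is repeated as often as possible before each step, and also after the last step. Let $R$ be the set of states that are open at the end. Then $H\subseteq R$. Every state of $R$ has count at least $\lambda$ at some time, and so at least $\Lambda$ at some time.

A step is \emph{regular} if its reactants and products are all open when it is taken. Otherwise it is \emph{irregular}. In stage $i$, a step with a closed reactant is $\theta_i$-scarce, so there are at most $\kappa\theta_i$ such steps. Each lowers the number of agents in closed states by at most $2$. Every other irregular step raises this number, which stays below $k\theta_i+2$. So stage $i$ has at most $3\kappa\theta_i+k\theta_i+2\le4\kappa\theta_i$ irregular steps. Summing over the stages, we get for every $i\ge0$:
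\begin{equation}
\label{eq-irr}
\text{at most }8\kappa\theta_{i+1}\le\theta_i/8\text{ irregular steps occur after stage }i.
\end{equation}
For $i=0$ this bounds the total number of irregular steps.

Let $v$ be the total effect of the irregular steps, and let $f(\alpha)$ be the number of regular steps that fire $\alpha$. Transitions with $f(\alpha)>0$ involve only states of $R$, and
\begin{equation}
\label{eq-state}
Y=X+v+\sum_\alpha f(\alpha)\Delta(\alpha),\qquad \|v\|_\infty\le\theta_0/4 .
\end{equation}

\subparagraph*{Step 3: firing the irregular steps alone.}
We fire the irregular steps from $X'$, in their original order. While a state is closed, no regular step touches it, so it has the same count as in the original execution. In particular, $q_i$ has count at least $\theta_i$ when it is opened. By~\eqref{eq-irr}, its count stays above $\theta_i/2$ afterwards. The same holds for $A$ and $B$ with $\theta_0$, as their counts in $X'$ are at least $n/4-1\ge\theta_0$.

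So every irregular step is enabled in its turn. We reach $Z=X'+v$, which agrees with $Y$ outside $R$ and is at least $\lambda/2$ on $R$.

\subparagraph*{Step 4: draining transitions.}
We claim that $R\setminus H$ can be listed as $d_1,\dots,d_r$, with transitions $\alpha_1,\dots,\alpha_r$, such that for every $j$:
\begin{itemize}
\item one reactant of $\alpha_j$ is $d_j$, while the other reactant and both products lie in $H\cup\{d_1,\dots,d_{j-1}\}$;
\item $f(\alpha_j)\ge\Lambda/(2k^4)$.
\end{itemize}
Suppose that $d_1,\dots,d_{j-1}$ have been found and that $U=Q\setminus(H\cup\{d_1,\dots,d_{j-1}\})$ still meets $R$. The number of agents in $U$ is at least $\Lambda$ at some time, and below $k\lambda$ at the end. From the last time at which it is at least $\Lambda$, it is always at most $\Lambda+1<n^{1/4}$. As there is no bottleneck, no subsequent step has both reactants in $U$.

Hence at least $\Lambda-k\lambda$ steps have exactly one reactant and no product in $U$. By~\eqref{eq-irr}, at least $\Lambda/2$ of them are regular. Let $\alpha_j$ be the most frequent transition among these, and let $d_j$ be its reactant in $U$. This state is open, which proves the claim.

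\subparagraph*{Step 5: scaling and repairing.}
Let $\sigma=m/n$, and put $W=Z+\sum_\alpha\lfloor\sigma f(\alpha)\rfloor\Delta(\alpha)$. This integer vector agrees with $Y$ outside $R$. By~\eqref{eq-state},
\[
W-\sigma Y=(1-\sigma)v+(X'-\sigma X)+\sum_\alpha\bigl(\lfloor\sigma f(\alpha)\rfloor-\sigma f(\alpha)\bigr)\Delta(\alpha).
\]
Since $\|X'-\sigma X\|_\infty\le2$, we get $\|W-\sigma Y\|_\infty\le(1-\sigma)\theta_0+3k^4$. Put $E=2(1-\sigma)\theta_0+3k^4$. As $Y(d_j)<\lambda\le\theta_0$, we have $|W(d_j)-Y(d_j)|\le E$ for every $j$.

The transition $\alpha_j$ lowers $d_j$ by one and does not touch $d_{j+1},\dots,d_r$. We can therefore choose integers $a_r,\dots,a_1$, in this order, such that
\[
Y'=W+\sum_j a_j\Delta(\alpha_j)
\]
agrees with $Y$ outside $H$. This gives (a). The choice satisfies $|a_j|\le E+2\sum_{i>j}|a_i|$, so $\sum_j|a_j|\le(3^k-1)E/2$. Consequently,
\begin{equation}
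\label{eq-H}
|Y'(q)-\sigma Y(q)|\le3^kE\qquad\text{for }q\in H .
\end{equation}
If $m\le n-n^{7/8}$, then $1-\sigma\ge1/\lambda$, and so $3k^4\le G^k\le(1-\sigma)\theta_0$. In that case $3^kE\le3^{k+1}(1-\sigma)\theta_0\le(1-\sigma)\Lambda$, and~\eqref{eq-H} gives (b).

For every $m$ we have $E\le2\theta_0$, and so $3^kE\le\Lambda/(16k^4)$. Hence $Y'\ge\Lambda/4$ on $H$. Let $f'(\alpha)$ be $\lfloor\sigma f(\alpha)\rfloor$, plus $a_j$ if $\alpha=\alpha_j$. Then $f'\ge0$, $f'(\alpha_j)\ge\Lambda/(8k^4)$ for every $j$, and $Y'=Z+\sum_\alpha f'(\alpha)\Delta(\alpha)$.

\subparagraph*{Step 6: scheduling.}
It remains to show that $Y'$ is reachable from $Z$. We use an argument familiar from continuous Petri nets~\cite{FH15}. Put $p=2k^4+2$ and $b_j=3^{r-j}p$. Then $b_j-2\sum_{i>j}b_i=p$ and $3^kp\le\Lambda/(8k^4)$.

Starting from $Y'$, undo $\alpha_1$ exactly $b_1$ times, then $\alpha_2$ exactly $b_2$ times, and so on. Undoing $\alpha_j$ adds an agent to $d_j$ and removes at most two agents, both from $H\cup\{d_1,\dots,d_{j-1}\}$. So all of this is possible, and it leads to a configuration $V$ that is at least $p$ on $R$ and can reach $Y'$.

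Let $g$ be obtained from $f'$ by subtracting $b_j$ at each $\alpha_j$. Then $g\ge0$ and $V=Z+\sum_\alpha g(\alpha)\Delta(\alpha)$. Also $Z\ge\lambda/2\ge p$ on $R$. Starting from $Z$, fire the $i$-th copy of each $\alpha$ at the instant $i/g(\alpha)\in(0,1]$, breaking ties arbitrarily. Just before a firing at instant $s$, each $\alpha$ has been fired between $sg(\alpha)-1$ and $sg(\alpha)$ times. The current vector thus differs from $(1-s)Z+sV$ by at most $2k^4$ in each entry, so it is at least $2$ on $R$. All these transitions have their reactants in $R$, so every firing is enabled. Hence $X'$ reaches $Z$, then $V$, and then $Y'$.
\end{proof}

\subsection{Almost all population sizes}

\begin{theorem}
\label{thm-most}
For every $a\ge1$ there is $c>0$ with the following property. Among the sizes $n$ with $N<n\le2N$, only $O(N^{15/16})$ admit a deterministic protocol $\calP$ with at most $c\sqrt{\log N/\log\log N}$ states and $\Time(\calP,n)\le\log^an$. The same holds for randomized protocols with at most $c(\log N)^{1/4}$ states.
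\end{theorem}
\begin{proof}
Let $k$ be the bound on the number of states, rounded down, and let $T=\lceil\log^a(2N)\rceil$. By adding unreachable states, we may assume that every protocol has exactly $k$ states. We have $\log G=O(a\log\log N)$. So for small enough $c$, the hypothesis on $G$ in Lemma~\ref{lem-shrink} holds for all $n>N$.

Up to renaming, there are at most $2^kk^{2k^2}$ deterministic protocols and at most $2^{k+k^4}$ randomized ones. For small enough $c$, the relevant number is at most $N^{1/16}$.

Suppose that one protocol has time at most $T$ for two sizes $m<n$ in $(N,2N]$. Then $m\ge n/2$. If $m\le n-n^{7/8}$, Lemma~\ref{lem-shrink}(b) shows that $X'$ can reach a $1$-stable configuration, although its correct answer is $0$. This is impossible, so $n-m<2N^{7/8}$. Each protocol therefore serves at most $2N^{7/8}+1$ sizes.
\end{proof}

\subsection{Every population size}

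The bound for powers of two needs a bound on the length of covering sequences. The next lemma is Rackoff's theorem~\cite{Rac78} with the improvement of K\"unnemann et al.~\cite{KMSSW23}. We include the proof for our setting. Call a sequence of transitions \emph{harmful} if its last transition has a product with output $0$.

\begin{lemma}
\label{lem-rackoff}
There is a number $\ell_k\le2^{2^{O(k)}}$ such that, in every protocol with $k$ states, a configuration that can fire a harmful sequence can fire one of length at most $\ell_k$.
\end{lemma}
\begin{proof}
Put $\ell_0=1$ and $\ell_i=i!\prod_{j=1}^i(2\ell_{j-1})+\ell_{i-1}$. Then $\log\ell_i\le O(i\log(i+1))+\sum_{j<i}\log\ell_j$, so $\log\ell_k\le2^{O(k)}$.

We prove the bound $\ell_i$ by induction on $i$, for the relaxation in which only the states in a set $I$ of size $i$ are counted and all others are available without limit. The case $i=0$ is clear. Call a vector on $I$ \emph{thin} if, for each $j$, its $j$-th smallest entry is below $2\ell_{j-1}$. There are at most $\ell_i-\ell_{i-1}$ thin vectors, and a shortest harmful sequence does not fire twice from the same vector.

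Consider the first vector that is not thin from which this sequence fires, if there is one. For some $j$, all but $j-1$ of its entries are at least $2\ell_{j-1}$. By induction, there is a harmful continuation of length at most $\ell_{j-1}\le\ell_{i-1}$ that respects those $j-1$ entries. It is too short to exhaust the other entries. The total length is thus at most $\ell_i$.
\end{proof}

\begin{theorem}
\label{thm-all}
For every $a\ge1$ there is $c>0$ such that, for every sufficiently large $n$, every protocol $\calP$ with $\Time(\calP,n)\le\log^an$ has more than $c\log\log n$ states.
\end{theorem}
\begin{proof}
Suppose that $\calP$ has $k\le c\log\log n$ states. For small enough $c$ we have $2\ell_k\le n^{1/8}$, and Lemma~\ref{lem-shrink} applies with $m=n$. By part (a) of that lemma, $Y'$ populates only states that $Y$ populates, and these have output $1$. The correct answer for $X'$ is $0$, so $Y'$ can fire a harmful sequence. By Lemma~\ref{lem-rackoff}, it can fire one of length at most $\ell_k$. In every state, $Y$ either agrees with $Y'$ or has at least $2\ell_k$ agents. So $Y$ can fire the same sequence, which contradicts its $1$-stability.
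\end{proof}

\section{Conclusion}
\label{sec-conclusion}

We have shown that majority can stabilize in polylogarithmic time with $o(\log n)$ states, and we have determined the optimal number of states for almost all population sizes and for all powers of two. For almost all sizes, the answer is the number of states needed to write $n$ into the transition table.

The saving comes from a terminal stage in which the agents keep working for a long time, although the only transition that could change their answer is already permanently disabled. In particular, our protocols do not become silent quickly. It would be interesting to know how many states are needed if they must.

We made no effort to optimize the exponent in the running time, and we do not know whether time $O(\log n)$ is possible with $o(\log n)$ states. Finally, the audit learns the whole input and is not specific to majority. It should therefore also apply to other predicates whose value can be guessed quickly.

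\end{document}
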